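\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Tori in the 4--sphere are not determined by their surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every 4--manifold obtained by surgery on a torus in $S^4$ is obtained, with the same coefficients, from infinitely many distinct tori. This answers a question of Larson. We also construct infinitely many tori, with pairwise non-isomorphic groups, whose surgeries agree for every choice of coefficients. Finally, we characterize the homology spheres obtained by $1/n$ surgeries on ribbon links.
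\end{abstract}
\maketitle

\section{introduction}

Surgery on a torus $\T\subset S^4$ removes a neighborhood $T^2\times D^2$ and glues it back in a different way. The result $S^4_\T(p,a,b)$ depends on a primitive triple of integers, whose first entry is called the multiplicity. Larson \cite{Larson} studied this operation as a 4-dimensional analogue of Dehn surgery. It has received new attention because the recently announced exotic 4--spheres arise from it (see \cite{Wang}; nothing below depends on those announcements).

In dimension three a knot can be recovered from its surgeries. Some manifolds are surgeries on infinitely many knots \cite{Osoinach}, but $S^1\times S^2$ arises only from the unknot \cite{Gabai}, and Lackenby \cite{Lackenby} proved that every knot has infinitely many \emph{characterizing} slopes: slopes for which no other knot gives the same oriented manifold. Larson found infinitely many tori with non-trivial surgeries to $S^4$, and asked whether this kind of non-uniqueness is the rule.

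\begin{question}[{\cite[Question 3.3]{Larson}}]\label{q}
Does every 4--manifold that is a surgery on one torus in $S^4$ arise by surgery on infinitely many distinct tori?
\end{question}

We prove that the answer is yes. For every $\T$ and every $(p,a,b)$ there are infinitely many tori, with pairwise non-isomorphic groups, whose $(p,a,b)$ surgeries are all diffeomorphic to $S^4_\T(p,a,b)$ (Theorem \ref{main}). Thus no torus has even one characterizing slope. For integral surgeries the construction works in any closed oriented 4--manifold (Theorem \ref{integral}).

One could still hope that a torus is determined by all of its surgeries together. This also fails. We construct tori $\T_1,\T_2,\dots$ in $S^4$, with pairwise non-isomorphic groups, such that
\[
S^4_{\T_i}(p,a,b)\cong S^4_{\T_j}(p,a,b)\qquad\text{for all $i,j$ and all $(p,a,b)$}
\]
(Theorem \ref{all}). The main step is to find a torus whose group has an element of infinite order that dies in every surgery.

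Larson also showed that the homology spheres obtained by $1/n$ surgeries on ribbon links embed in $S^4$ \cite[Theorem 5.6]{Larson}. We determine which manifolds these are. They are exactly the boundaries of Andrews--Curtis trivial 4--manifolds (Theorem \ref{ribbon}), so they include the boundary of every Mazur manifold.

Our tools are classical. The construction for integral surgeries is Zeeman's twist-spinning \cite{Zeeman} (see also \cite{Litherland}), carried out in a neighborhood of the torus. We use surgery on circles as in \cite[Section 4]{Larson}, and 1-handles on knotted surfaces as in \cite{Boyle}. Elements of classical knot groups that die in several Dehn fillings were studied in \cite{IMT}.

Our results on tori concern uniqueness. They do not decide whether every homotopy 4--sphere is a surgery on a link of tori. We also do not know whether the unknotted torus is determined by all of its surgeries together.

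\subsection{Organization}
Section \ref{basics} fixes notation and describes two ways to modify an exterior along a circle. Section \ref{spinning} treats integral surgeries, and Section \ref{nonzero} completes the answer to Question \ref{q}. In Section \ref{same} we construct tori that share all their surgeries. Ribbon links are the subject of Section \ref{embedding}.

\section{the basics}\label{basics}

All manifolds and maps are smooth, and $\cong$ between manifolds denotes diffeomorphism. We write $[x,y]=xyx^{-1}y^{-1}$, and $\nc{\,\cdot\,}$ for normal closure.

\subsection{Slopes}

Let $\T$ be a torus with trivial normal bundle in a closed, connected, oriented 4--manifold $X$, and let $E$ be its exterior. The \emph{group} of $\T$ is $G=\pi_1(E)$. We put the basepoint on $\partial E\cong T^3$, so that each class in $H_1(\partial E)$ gives an element of $G$.

A \emph{slope} is a primitive class $s\in H_1(\partial E)$. The filling $E(s)$ is obtained by attaching $T^2\times D^2$ so that $\{pt\}\times\partial D^2$ represents $s$. Every diffeomorphism of $T^3$ is isotopic to a linear one, and a linear map preserving the class of $\partial D^2$ up to sign extends over $T^2\times D^2$. Hence $E(s)$ depends only on $\pm s$, and a diffeomorphism carrying one slope to another extends over the corresponding fillings. We have $\pi_1(E(s))=G/\nc{s}$. If $\mu$ is the meridian of $\T$, then $E(\mu)=X$. The slope $s$ is \emph{integral} if $\mu$ and $s$ form part of a basis of $H_1(\partial E)$.

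Now let $X=S^4$. Then $H_1(E)\cong\Z$ is generated by $\mu$, and a parametrization of $\T$ determines a basis $\mu,\alpha,\beta$ of $H_1(\partial E)$ in which the \emph{longitudes} $\alpha,\beta$ are nullhomologous in $E$. By definition
\[
S^4_\T(p,a,b)=E(p\mu+a\alpha+b\beta).
\]
This surgery is integral when $\gcd(a,b)=1$. In particular, every surgery of multiplicity 0 is integral.

We will make new tori by changing the exterior. Suppose that $\partial E'$ is identified with $\partial E$, that $E'(\mu)\cong S^4$, and that $\alpha,\beta$ are nullhomologous in $E'$. Then the core of the filling is a torus in $S^4$ with exterior $E'$. We always parametrize it so that its longitudes are $\alpha$ and $\beta$. A slope then has the same coefficients for both tori.

\subsection{Adding a generator and a relation}

Let $\T\subset S^4$ have exterior $E$ and group $G$. Given
\[
r\in G*\langle y\rangle=\pi_1(E\,\#\,S^1\times S^3),
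\]
let $E_r$ be the result of surgery on a circle representing $r$, with either framing. Then $\pi_1(E_r)=\langle G,y\mid r\rangle$.

\begin{lemma}\label{circle}
If the image of $r$ in $\pi_1(E(s))*\langle y\rangle$ is $y^{\pm1}$, then $E_r(s)\cong E(s)$. In particular, if this holds for $s=\mu$, then $E_r$ is the exterior of a torus in $S^4$.
\end{lemma}

\begin{proof}
Homotopic circles in a 4--manifold are isotopic. So in $E(s)\,\#\,S^1\times S^3$ the surgery circle can be moved to $S^1\times\{pt\}$. Surgery on this circle, with either framing, turns $S^1\times S^3$ into $S^4$.
\end{proof}

\subsection{Inserting a 2--knot}

Let $z\in G$ have infinite order, and represent it by a circle in the interior of $E$. Let $K$ be a 2--knot with group $G_K$ and meridian $\mu_K$. Replace a neighborhood $S^1\times B^3$ of the circle by the exterior of $K$, matching the two boundaries $S^1\times S^2$. The result $E_{z,K}$ has fundamental group $G*_{z=\mu_K}G_K$.

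\begin{lemma}\label{insert}
If $K$ is a twist-spun knot and $z$ is trivial in $\pi_1(E(s))$, then $E_{z,K}(s)\cong E(s)$.
\end{lemma}

\begin{proof}
In $E(s)=E(s)\,\#\,S^4$ the circle is isotopic to a standard circle in the second summand, whose exterior there is $D^2\times S^2$. Thus $E_{z,K}(s)\cong E(s)\,\#\,\Sigma$, where $\Sigma$ is the union of $D^2\times S^2$ and the exterior of $K$. Depending on the framing, $\Sigma$ is $S^4$ or the Gluck twist on $K$. Gordon \cite{Gordon} proved that the Gluck twist on a twist-spun knot is $S^4$.
\end{proof}

These two lemmas rely on loops that are essential in $E$ and die in $E(s)$. There are no such loops when $s$ is already nullhomotopic in $E$, as happens for multiplicity 0 surgery on any torus with group $\Z$. The construction of the next section has no such restriction.

\section{Spinning constructions}\label{spinning}

Let $V$ be a solid torus with meridian $m$ and longitude $l$. A \emph{pattern} will mean a knot $P$ in the interior of $V$ that is homologous to $l$. Let $M$ be the exterior of $P$ in $V$, and put
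\[
\Omega_P=S^1\times M .
\]
This has an outer boundary $S^1\times\partial V$ and an inner boundary $S^1\times\partial\nu P$. Both inclusions induce isomorphisms onto $H_1(\Omega_P)\cong\Z^3$, which has basis $\gamma,m,l$, where $\gamma$ is the $S^1$ factor. We use these isomorphisms to identify slopes on the two boundaries. On the inner boundary, $m$ is the meridian of $P$.

Let $E$ be the exterior of a torus in $X$. Choose \emph{any} basis of $H_1(\partial E)$, and glue the outer boundary of $\Omega_P$ to $\partial E$ so that this basis is identified with $\gamma,m,l$. Call the result $E_P$.

\begin{proposition}\label{twist}
For every pattern $P$ and every $k\in\Z$ we have
\[
E_P(m+k\gamma)\cong E(m+k\gamma).
\]
Moreover, $\pi_1(E_P)$ maps onto the group $H(P)=\pi_1(M)/\nc{\pi_1(\partial V)}$.
\end{proposition}

\begin{proof}
Choose $f\colon M\to S^1=\mathbb{R}/\Z$ with degree 1 on $m$ and degree 0 on $l$. The diffeomorphism
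\[
F(\theta,x)=(\theta+kf(x),\,x)
\]
of $\Omega_P$ sends $m$ to $m+k\gamma$ on both boundary components. Filling the inner boundary along $m$ gives $S^1\times V=T^2\times D^2$, in which the outer slope $m$ bounds the disk factor. Applying $F$, we see that filling the inner boundary along $m+k\gamma$ gives a copy of $T^2\times D^2$ in which the outer slope $m+k\gamma$ bounds the disk factor. This proves the first statement.

For the second, kill the image of $\pi_1(E)$ in $\pi_1(E_P)$. By van Kampen's theorem the quotient is $\pi_1(\Omega_P)/\nc{\pi_1(S^1\times\partial V)}=H(P)$.
\end{proof}

The group $H(P)$ is perfect. Patterns for which it is trivial have strong winding number one in the sense of \cite{CDR}. We need patterns for which it is large.

\begin{lemma}\label{patterns}
For every $n\geq1$ there is a pattern $P_n$ such that $H(P_n)$ maps onto $(A_5)^n$.
\end{lemma}

\begin{proof}
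The trefoil group maps onto $PSL(2,\Z)$, and hence onto $PSL(2,\Z/5)\cong A_5$. Let $J\subset S^3$ be the connected sum of $n$ trefoils. For each $i$, abelianize the groups of all summands but the $i$th, and map the $i$th onto $A_5$. Together these maps give a homomorphism
\[
\phi\colon\pi_1(S^3\setminus J)\to(A_5)^n .
\]
The commutator subgroup of the $i$th summand maps onto the $i$th factor and trivially to the others, so $\phi$ is onto.

Since $(A_5)^n$ is perfect, $\ker\phi$ maps onto $H_1(S^3\setminus J)=\Z$. Choose a knot $A\subset S^3\setminus J$ that represents an element of $\ker\phi$ and links $J$ once. Changing crossings of $A$ with itself does not change its homotopy class, so we may assume that $A$ is unknotted in $S^3$. Let $V$ be the exterior of $A$, and let $P_n$ be the knot $J\subset V$. Killing the meridian and the longitude of $A$ gives $H(P_n)=\pi_1(S^3\setminus J)/\nc{A}$, and $\phi$ factors through this group.
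\end{proof}

\begin{theorem}\label{integral}
Let $\T$ be a torus with trivial normal bundle in a closed, connected, oriented 4--manifold $X$, and let $s$ be an integral slope. There are infinitely many tori in $\nu\T$, homotopic to $\T$, whose exteriors $E'$ in $X$ have pairwise non-isomorphic fundamental groups and satisfy
\[
E'(\mu+k(s-\mu))\cong E(\mu+k(s-\mu))\qquad\text{for all }k\in\Z.
\]
In particular $E'(s)\cong E(s)$.
\end{theorem}

\begin{proof}
Since $s$ is integral, we can choose the basis with $m=\mu$ and $\gamma=s-\mu$. This identifies $\nu\T$ with $S^1\times V$. Then $E_{P_n}$ is the exterior of the torus $S^1\times P_n\subset X$, which is homotopic to $\T$. Proposition \ref{twist} gives the diffeomorphisms. Together with Lemma \ref{patterns}, it also shows that $\pi_1(E_{P_n})$ has at least $n$ homomorphisms to $A_5$. A finitely generated group has only finitely many, so infinitely many of these groups are pairwise non-isomorphic.
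\end{proof}

Multiplicity 0 surgery on the unknotted torus, in a suitable direction, gives $S^1\times S^3\,\#\,S^2\times S^2$ (see \cite[Theorem 5.2]{Larson}). So the analogue of Property R fails for tori.

\begin{corollary}
Infinitely many distinct tori in $S^4$ have a surgery diffeomorphic to $S^1\times S^3\,\#\,S^2\times S^2$. \qed
\end{corollary}

\section{Surgeries of non-zero multiplicity}\label{nonzero}

A slope of non-zero multiplicity is non-trivial in $H_1(E)$. This lets us apply Lemma \ref{circle}, to finitely many slopes at once, and to distinguish the resulting tori by their Alexander modules.

\begin{proposition}\label{finite}
Let $\T\subset S^4$ be a torus, and let $s_1,\dots,s_n$ be slopes of non-zero multiplicity. There are infinitely many tori in $S^4$, with pairwise non-isomorphic groups, whose exteriors $E'$ satisfy $E'(s_i)\cong E(s_i)$ for all $i$.
\end{proposition}

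\begin{proof}
Put $s_0=\mu$, and let $p_i\neq0$ be the multiplicity of $s_i$. In $G*\langle y\rangle$ define
\[
w=[s_0,[s_1,\dots,[s_n,y]\dots]],\qquad r_k=yw^k\quad(k\geq1).
\]
Killing any one $s_i$ kills $w$. By Lemma \ref{circle}, $E_{r_k}$ is the exterior of a torus in $S^4$, and $E_{r_k}(s_i)\cong E(s_i)$ for all $i$.

Let $\Lambda=\mathbb{Q}[t^{\pm1}]$, and let $\mathcal{A}=H_1(E;\Lambda)$ be the rational homology of the infinite cyclic cover. This module is finitely generated, and $t-1$ acts surjectively on it because $H_1(E)=\Z$. So it is a torsion module, with order $\Delta\neq0$.

The element $y$ is nullhomologous in $E_{r_k}$. The corresponding infinite cyclic cover of $E\,\#\,S^1\times S^3$ has rational first homology $\mathcal{A}\oplus\Lambda y$. Taking the commutator with $s_i$ multiplies a class by $t^{p_i}-1$. Thus $r_k$ represents $(1+kD)y$, where $D=\prod_{i=0}^n(t^{p_i}-1)$, and
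\[
H_1(E_{r_k};\Lambda)\cong\mathcal{A}\oplus\Lambda/(1+kD).
\]
The order $\Delta\cdot(1+kD)$ of this module is an invariant of the group, up to units and the substitution $t\mapsto t^{-1}$. The polynomials $1+kD$ are pairwise coprime. Since $D$ has at least two terms, at most one of them is a unit. Hence infinitely many of the groups are pairwise non-isomorphic.
\end{proof}

We can now answer Question \ref{q}.

\begin{theorem}\label{main}
For every torus $\T\subset S^4$ and every primitive triple $(p,a,b)$, there are infinitely many tori $\T_i\subset S^4$, with pairwise non-isomorphic groups, such that $S^4_{\T_i}(p,a,b)\cong S^4_\T(p,a,b)$.
\end{theorem}

\begin{proof}
If $p\neq0$, apply Proposition \ref{finite}. If $p=0$ the slope is integral, and we apply Theorem \ref{integral}. There slopes were identified by homology in $\Omega_P$, so $\alpha$ and $\beta$ remain nullhomologous and the coefficients are unchanged.
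\end{proof}

\section{Tori with the same surgeries}\label{same}

To treat all slopes at once we look for a finite set of non-trivial elements of $G$ such that every surgery kills one of them. We begin with the slopes of multiplicity 0.

\begin{lemma}\label{type}
There is a torus in $S^4$ whose group $G$ has the following properties.
\begin{enumerate}
\item The longitudes $\alpha$ and $\beta$ generate a finite subgroup.
\item No slope of multiplicity 0 is trivial in $G$.
\item Every element of finite order has order dividing $600$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the trefoil, with group $\pi_J$, meridian $m$ and longitude $\lambda$. Its 5-fold cyclic branched cover is the Poincar\'e sphere, whose fundamental group $I^*$ has order $120$. Therefore $\Gamma=\pi_J/\nc{m^5}$ is an extension
\[
1\to I^*\to\Gamma\to\Z/5\to1,
\]
in which $m$ maps to a generator and $\lambda\in I^*$. In the map $\pi_J\to PSL(2,\Z/5)$ used above, $m$ goes to an element of order 5 and the center dies. Since $\lambda$ is a central element times $m^{\pm6}$, its image also has order 5. So the order of $\lambda$ in $\Gamma$ is divisible by 5. It follows that
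\begin{equation}\label{five}
m^a\lambda^b=1\text{ in }\Gamma\quad\Longrightarrow\quad 5\mid a\text{ and }5\mid b.
\end{equation}

We first make a torus with one longitude of order 5. By \cite{Zeeman}, the 5-twist spin of $J$ has group $G_0=I^*\rtimes\langle\mu\rangle$, with $\mu^5$ central. The number of elements of $I^*$ fixed by conjugation by $\mu$ is congruent to $120$ modulo 5. These elements form a subgroup, so some $g\in I^*$ of order 5 commutes with $\mu$.

Attach an orientable 1-handle to the 2--knot along an arc representing $g$. This adds the relation $[g,\mu]=1$ to the group \cite{Boyle}, so the resulting torus still has group $G_0$. Its longitudes can be chosen so that $\alpha$ runs once over the handle and represents $g$, while $\beta$ is the belt circle and is trivial in $G_0$. Let $E$ be the exterior of this torus.

Now form $E_P$ using the basis
\[
\gamma=\mu-\alpha,\qquad m=\alpha,\qquad l=\beta,
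\]
where $P$ is the core of $V$ with a local copy of $J$ tied into it. Since $\mu=m+\gamma$, Proposition \ref{twist} shows that $E_P$ is the exterior of a torus in $S^4$.

We have $\pi_1(M)=\langle m,l\rangle*_{\langle m\rangle}\pi_J$, where $\langle m,l\rangle\cong\Z^2$, and the longitude of $P$ is $l\lambda$. So $G=\pi_1(E_P)$ is the pushout of
\[
G_0\longleftarrow\langle\gamma\rangle\times\langle m\rangle\longrightarrow\langle\gamma\rangle\times\pi_J .
\]
The kernel of the left map is generated by $m^5$. Hence
\[
G=G_0*_{\Z\times\Z/5}(\Z\times\Gamma),
\]
where the amalgamated subgroup injects into both factors. In particular $\Gamma$ embeds in $G$.

The new longitudes are $m$ and $l\lambda=\lambda$, which lie in $\Gamma$. This proves (1), and (2) follows from \eqref{five}. An element of finite order in an amalgam is conjugate into a factor, and so here into $I^*$ or $\Gamma$. This proves (3).
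\end{proof}

For the remaining slopes we use the Baumslag--Solitar group \cite{BS}
\[
B=\langle\mu,u\mid\mu u^2\mu^{-1}=u^3\rangle .
\]
It is torsion free, and $c=[u,\mu u\mu^{-1}]$ is non-trivial by Britton's lemma. However, $c$ dies under any homomorphism that sends $\mu$ to an element of finite order. Indeed, $\mu^Nu^{2^N}\mu^{-N}=u^{3^N}$ for $N\geq1$. If $\mu^N=1$, then the order of $u$ divides the odd number $3^N-2^N$. So $u$ is a power of $u^2$, and $\mu u\mu^{-1}$ is a power of $u$.

\begin{proposition}\label{dies}
There is a torus in $S^4$ whose group contains an element $z$ of infinite order that is trivial in the fundamental group of every surgery. The group can be chosen to satisfy Lemma \ref{type}(3).
\end{proposition}

\begin{proof}
Start with the torus of Lemma \ref{type}, with group $G$. Apply Lemma \ref{circle} twice, with new generators $u$ and $v$ and relators $\mu u^2\mu^{-1}u^{-3}$ and $\mu v^2\mu^{-1}v^{-3}$. When $\mu$ is killed these relators become $u^{-1}$ and $v^{-1}$. So we obtain tori in $S^4$ with groups
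\[
G_1=G*_{\langle\mu\rangle}B,\qquad G_2=G_1*_{\langle\mu\rangle}B',
\]
where $B'=\langle\mu,v\rangle$ is a second copy of $B$. We take the torus with group $G_2$. Its meridian and longitudes are the original elements of $G\subset G_2$. Property (3) persists because $B$ is torsion free.

Let $c_1,\dots,c_n\in G_1$ be the element $c\in B$ together with the elements represented by slopes of multiplicity 0. By Lemma \ref{type} this is a finite list of non-trivial elements, and $n\geq2$. We claim that every surgery kills some $c_i$. This is clear in multiplicity 0. If $s$ has multiplicity $p\neq0$, then $s^{600}=\mu^{600p}$ in $G_2$, since $\mu,\alpha,\beta$ commute. So $\mu$ has finite order in $G_2/\nc{s}$, and $c$ dies.

Put $x_i=v^ic_iv^{-i}$. The elements $c_i$ and $v$ are nullhomologous, so the cyclic groups they generate meet $\langle\mu\rangle$ trivially. Also $v$ has infinite order. By the normal form theorem for the amalgam $G_2$, the groups $\langle x_1\rangle,\dots,\langle x_n\rangle$ generate their free product. In a free product of two groups, the commutator of non-trivial elements from the two factors has infinite order. By induction,
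\[
z=[x_1,[x_2,\dots,[x_{n-1},x_n]\dots]]
\]
has infinite order. It dies whenever one of the $c_i$ does.
\end{proof}

\begin{theorem}\label{all}
There are tori $\T_1,\T_2,\dots$ in $S^4$, with pairwise non-isomorphic groups, such that $S^4_{\T_i}(p,a,b)\cong S^4_{\T_j}(p,a,b)$ for all $i,j$ and every primitive triple $(p,a,b)$.
\end{theorem}

\begin{proof}
Let $E$ and $z$ be given by Proposition \ref{dies}. For a prime $q>5$, let $K_q$ be the 2-twist spin of the $(2,q)$ torus knot. Its fiber is a punctured lens space, and its group is $\Z/q\rtimes\Z$ \cite{Zeeman}. By Lemma \ref{insert},
\[
E_{z,K_q}(s)\cong E(s)\qquad\text{for every slope }s.
\]
Taking $s=\mu$ shows that $E_{z,K_q}$ is the exterior of a torus in $S^4$, again with longitudes $\alpha$ and $\beta$. Its group $\pi_1(E)*_\Z(\Z/q\rtimes\Z)$ has elements of order $q$, and none of any other prime order greater than 5. So these groups are pairwise non-isomorphic.
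\end{proof}

\section{Ribbon links and embedding 3--manifolds}\label{embedding}

The standard way to embed a homology sphere in $S^4$ is to show that it bounds a manifold of the following kind, whose double is $S^4$ \cite{Mazur,AC}.

\begin{definition}
A compact 4--manifold is \emph{Andrews--Curtis trivial} if it has a handle decomposition with one 0-handle, $n$ 1-handles and $n$ 2-handles, whose presentation can be reduced to the empty one by these moves: inverting or conjugating a relator, multiplying one relator by another, and adding or deleting a generator $x$ together with the relator $x$, where $x$ occurs in no other relator.
\end{definition}

We show that Larson's construction from ribbon links produces exactly the same homology spheres. The easier direction, from links to 4--manifolds, goes back for knots to Gordon \cite{Gordon75}.

\begin{theorem}\label{ribbon}
For a closed oriented 3--manifold $Y$ the following are equivalent.
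\begin{enumerate}
\item $Y$ is a surgery on a ribbon link with all coefficients $\pm1$.
\item $Y$ is a surgery on a ribbon link with all coefficients of the form $1/n_i$.
\item $Y$ bounds an Andrews--Curtis trivial 4--manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2).

Assume (2). The exterior of the ribbon disks in $B^4$ has a 0-handle, a 1-handle $x_j$ for each minimum, and a 2-handle for each band \cite[Section 6.2]{GS}. A band joining the $j$th and $k$th minima gives a relator $x_k^{-1}wx_jw^{-1}$, and the minima and bands of each disk form a tree. Attach a 2-handle to a meridian of the $i$th disk with framing $-n_i$, for each $i$. By a slam dunk, the new boundary is $Y$.

The new handles make one generator in each tree a relator. Once $x_j$ is a relator, it can be used to reduce $x_k^{-1}wx_jw^{-1}$ to $x_k^{-1}$, and symmetrically with $j$ and $k$ exchanged. Working outward along the trees trivializes the presentation. This proves (3).

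Assume (3). We can perform all additions of generators first and postpone all deletions. The additions are realized by cancelling handle pairs, and the products of relators by handle slides. So we may assume that the 2-handles are attached along a framed link $C$ in $Q=\#_nS^1\times S^2$ that is homotopic to the standard link $C_0$, with one component $S^1\times\{pt\}$ in each summand. Surgery on $C$ gives $Y$, and surgery on $C_0$ with the product framing gives $S^3$.

Homotopic links differ by isotopy and crossing changes, and the crossing changes can be made along disjoint arcs. Each is realized by $\pm1$ surgery on the boundary of a thin disk that follows the arc and meets $C_0$ twice. Framings can then be corrected by $\pm1$ surgeries on meridians of $C_0$. Hence there are disjoint disks $D_j\subset Q$, each meeting $C_0$ transversely in at least one point, such that $\pm1$ surgeries on the circles $d_j=\partial D_j$ turn the framed link $C_0$ into $C$. Performing the surgery on $C_0$ first, we see that $Y$ is a surgery on the link $L=\bigcup d_j\subset S^3$. The coefficients are $\pm1$ relative to the framings given by the $D_j$.

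It remains to show that $L$ is ribbon and that these framings are the Seifert framings. Remove $\nu C_0$ from $D_j$ to get a planar surface $F_j\subset S^3$. Its boundary consists of $d_j$ and a collection $U_j$ of meridians of $C_0$. The exterior of $C_0$ in $Q$ is a connected sum of solid tori, in which these meridians bound disjoint disks. So $U=\bigcup U_j$ is an unlink in $S^3$, and the $F_j$ induce the zero framing on it.

The disjoint planar surfaces $F_j$ exhibit each $d_j$ as the result of joining the components of $U_j$ by a tree of bands. Thus $L$ is a ribbon link. Finally, write $+$ for a pushoff normal to $F_j$, and orient $U_j$ as part of $\partial F_j$. Since $F_j$ and $F_j^+$ are disjoint,
\[
\operatorname{lk}(d_j,d_j^+)=\operatorname{lk}(U_j,U_j^+)=0 .
\]
This proves (1).
\end{proof}

A contractible manifold with one handle of each index $0$, $1$ and $2$ has presentation $\langle x\mid x^{\pm1}\rangle$, so we obtain the following.

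\begin{corollary}
The boundary of every Mazur manifold is obtained by $\pm1$ surgeries on a ribbon link. In particular this holds for the Brieskorn spheres that Casson and Harer \cite{CH} showed to bound such manifolds. \qed
\end{corollary}

\end{document}
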